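\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newlist{conds}{enumerate}{1}
\setlist[conds]{label={\rm(\arabic*)},ref=(\arabic*)}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\title{Powers of countably compact Fr\'echet groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming CH, for each $2\leq\kappa\leq\omega$ we build a countably compact
topological group $G$ such that $G^n$ is Fr\'echet for all $n<\kappa$ while
$G^\kappa$ is not. We also build a countably compact, countably tight group
whose square has uncountable tightness. No such groups exist if
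$\mathfrak p>\omega_1$. In ZFC we show that squaring may raise the tightness
of a countably compact group. These results settle three problems of
D.~Shakhmatov and two questions of A.~Shibakov.
\end{abstract}

\section{Introduction and notation.}

A space is {\em Fr\'echet\/} if each point in the closure of a set is the
limit of a sequence from that set. Unlike first countability, this property
is easily lost in products. P.~Simon~\cite{Si} found a compact Fr\'echet space
whose square is not Fr\'echet. G.~Gruenhage~\cite{Gr} used Martin's Axiom to
build a space whose finite powers are Fr\'echet while its countable power is
not.

Topological groups behave somewhat better. The product of a Fr\'echet group
and a first countable space is Fr\'echet (see~\cite{Ny}), and compact groups of
countable tightness are metrizable (see~\cite{AT}). Still,
S.~Todor\v cevi\'c~\cite{To} found in ZFC two Fr\'echet groups whose product is
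not countably tight. A consistent example of a Fr\'echet group whose square
is not countably tight appears in~\cite{MS} (see also the earlier
paper~\cite{Ma} on squares of groups). A countable Fr\'echet group with a non
Fr\'echet square was built under CH in~\cite{Shi1}. None of these Fr\'echet
groups is countably compact.

The following problems of D.~Shakhmatov date from 1990 (see~\cite{Sha} and
the collection~\cite{Pe}). Here $t(X)$ denotes the tightness of $X$.
\begin{itemize}
\item[(A)] Is the square of a countably compact Fr\'echet group Fr\'echet?
\item[(B)] If all finite powers of a topological group $G$ are Fr\'echet, is
$G^\omega$ Fr\'echet?
\item[(C)] Is $t(G\times G)=t(G)$ for every countably compact group $G$? Is
this true when $t(G)=\omega$?
\end{itemize}

A.~Shibakov~\cite{Shi2} proved it consistent that all countably compact
sequential groups are Fr\'echet, which gives a consistent positive answer
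to~(A). The closest results in the other direction use $\diamondsuit$.
Shakhmatov and Shibakov~\cite{SS} constructed countably compact sequential
groups that are not Fr\'echet, and Shibakov~\cite{Shi3} adapted their method
to obtain a countably compact Fr\'echet group that is not $\alpha_3$. The
failure of $\alpha_3$ is a necessary condition for a counterexample to~(A).
Whether a product of two countably compact Fr\'echet groups, or the square of
one, can fail to be Fr\'echet was left open in~\cite{Shi3} (Questions~4 and~5).

We show that under CH the first non Fr\'echet power of a countably compact
group can be any of $2,3,\ldots,\omega$ (see Theorem~\ref{t.frechet}). This
answers both questions from~\cite{Shi3} and gives counterexamples to~(A)
and~(B). The first part of~(C) has a negative answer in ZFC
(Theorem~\ref{t.zfc}). The second part has a negative answer under CH
(Theorem~\ref{t.tight}) and a positive one if $\mathfrak p>\omega_1$
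(Theorem~\ref{t.p}). It follows that (A), (B), and the second part of~(C) are
independent of ZFC (Corollary~\ref{c.ind}).

The main construction rests on the central idea of~\cite{SS}. A boolean group
is approximated by a countable family of compact subgroups, which records the
sequences that must converge, together with a precompact metrizable topology.
A sequence is made to converge by adding its closed span to the family, and
the topology is refined by a Hahn--Banach argument. We add two ingredients.
Our groups are extensions of a fixed compact metrizable group by a
$\Sigma$-product, which makes countable tightness automatic and removes the
need for $\diamondsuit$. The powers are then told apart by a dimension count.

For undefined terms see~\cite{AT} and~\cite{Ku}. All spaces are Tychonoff. A
space is {\em $\omega$-bounded\/} if its countable subsets have compact
closures. Sequences are indexed by infinite subsets of $\omega$ and may have
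repeated terms. A sequence is {\em null\/} if it converges to $0$, and
{\em almost all\/} means all but finitely many. The letter $n$ always denotes
a positive integer.

Boolean groups are treated as vector spaces over the field $2=\{0,1\}$, and
$\la A$ is the span of $A$. A {\em character\/} of a boolean group $M$ is a
homomorphism $\chi:M\to2$, {\em not necessarily continuous}. For
$p=(p^0,\ldots,p^{n-1})\in M^n$ put $\la p=\la{\{p^0,\ldots,p^{n-1}\}}$ and
$\chi(p)=(\chi(p^i))_{i<n}\in2^n$. Thus $\chi(p)=0$ means that $\chi$ vanishes
on $\la p$.

The first lemma is a version of the well known estimate for the tightness of
the domain of a closed map.

\begin{lemma}\label{l.fibre}
Let $f:H\to Y$ be a continuous homomorphism of topological groups whose kernel
$N$ is countably tight. Suppose that either $H$ is countably compact and $Y$
is metrizable, or $H$ is $\omega$-bounded and $Y$ is countably tight. Then $H$
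is countably tight.
\end{lemma}
\begin{proof}
Write $e$ for the identity. We claim that if $B\subseteq H$ and $e\in\cl B$
then the closure of some countable subset of $B$ meets $N$. In the first case
pick $b_j\in B$ with $f(b_j)\to e$. The sequence $(b_j)$ has a cluster point,
which lies in $N$. In the second case pick a countable $B_0\subseteq B$ with
$e\in\cl{f(B_0)}$. The set $f(\cl{B_0})$ is compact, so it contains $e$.

Let $e\in\cl A$ and let $A'$ be the union of the closures of the countable
subsets of $A$. Applying the claim to $A\cap U$ for every closed neighborhood
$U$ of $e$, we get $e\in\cl{A'\cap N}$. Hence $e$ is in the closure of a
countable subset of $A'$, and thus of a countable subset of $A$.
\end{proof}

\section{Basic definitions.}

Two natural approaches to~(A) do not work. If $K$ and $L$ are compact subspaces
of a boolean group and addition is one-to-one on $K\times L$, then $K+L$ is
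homeomorphic to $K\times L$. So a group that contains two independent copies of
Simon's space is itself not Fr\'echet. On the other hand, a counterexample cannot
be $\omega$-bounded (see Lemma~\ref{l.bounded}), which rules out closed
subgroups of $\Sigma$-products of compact groups. We therefore twist a
$\Sigma$-product by discontinuous characters.

Let $M$ be a product of countably many finite boolean groups. Since $M$ is
compact and its open subgroups form a base at $0$, it has the following
properties.
\begin{conds}[series=all]
\item\label{separate}
If $C\subseteq M$ is a closed subgroup and $x\notin C$, there is a continuous
character $f$ of $M$ that vanishes on $C$ and satisfies $f(x)=1$.
\item\label{sums}
If $(q_j)_{j\in J}$ is null in $M$ then $\sum_{j\in a}q_j$ converges for every
$a\subseteq J$. These sums form the closure of $\la{\{q_j:j\in J\}}$.
\end{conds}

\begin{definition}\label{d.twist}
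Let $\chi_t$, $t\in T$, be characters of $M$, and let $\Sigma\subseteq2^T$ be
the group of functions with countable support. For $(x,s)\in M\times\Sigma$ put
\[
\pi(x,s)=x,\qquad h_t(x,s)=\chi_t(x)+s(t).
\]
The {\em twisted $\Sigma$-product\/} determined by the $\chi_t$ is the group
$G=M\times\Sigma$ with the coarsest topology that makes $\pi$ and every $h_t$
continuous.
\end{definition}

The maps $\pi$ and $h_t$ embed $G$ in $M\times2^T$, so $G$ is a Hausdorff
topological group. We identify $G^n$ with $M^n\times\Sigma^n$ and let $\pi$ and
$h_t$ act coordinatewise. The kernel of $\pi:G^n\to M^n$ is the usual
$\Sigma$-product of copies of $2^n$. It is Fr\'echet, as is every
$\Sigma$-product of first countable spaces~\cite{No}.

\begin{lemma}\label{l.cc}
Let $G$ be as in Definition~\ref{d.twist}. Suppose that for every null sequence
$(p_j)_{j\in\omega}$ in $M^n$ there is a free ultrafilter $u$ on $\omega$ such
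that $\{j:\chi_t(p_j)=0\}\in u$ for all but countably many $t\in T$. Then $G^n$
is countably compact and countably tight.
\end{lemma}
\begin{proof}
We look for a cluster point of a sequence $(p_j,s_j)\in G^n$, $j\in\omega$.
After passing to a subsequence and translating, assume that $(p_j)$ is null.
Let $u$ be given by the hypothesis and let $s(t)\in2^n$ be the $u$-limit of
$h_t(p_j,s_j)$. For all but countably many $t$, every $s_j(t)$ is $0$ and the
$u$-limit of $\chi_t(p_j)$ is $0$. So $s\in\Sigma^n$, and $(0,s)$ is the
$u$-limit of the sequence in $G^n$. Countable tightness now follows from
Lemma~\ref{l.fibre} applied to $\pi$.
\end{proof}

Until the end of Section~\ref{s.frechet} fix $\kappa$ with
$2\leq\kappa\leq\omega$, and put
\[
d(k)=\min\{\kappa,k+1\},\qquad M=\prod_{k\in\omega}2^{d(k)}.
\]
Let $E_k\subseteq M$ be the $k$-th factor and let $e_k^i$, $i<d(k)$, be a basis
of $E_k$. Put $e^i_k=0$ for $d(k)\leq i<\kappa$. Every neighborhood of $0$ in
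$M$ contains almost all $E_k$. For $x\in M$ let $\supp x=\{k:x(k)\neq0\}$.

Given a character $\chi$ of $M$ and $i<\kappa$, put
$N(\chi,i)=\{k:\chi(e^i_k)=1\}$. For a set $X$ of characters let $\I(X)$ be the
(possibly improper) ideal on $\omega$ generated by the finite sets and the sets
$N(\chi,i)$ with $\chi\in X$, $i<\kappa$.

\begin{definition}
A set $I\subseteq\omega$ {\em detects\/} a subgroup $K\subseteq M$ if
$I\cap\supp x\neq\varnothing$ for every nonzero $x\in K$.
\end{definition}

In this case $I$ detects every subgroup of $K$, and $K\cap E_k=\{0\}$ for all
$k\notin I$. The next notion takes the place of the convenient triples
of~\cite{SS}.

\begin{definition}
Let $\K$ be a nonempty countable family of compact subgroups of $M$ closed
under finite sums, and let $X$ be a countable set of characters of $M$. The
pair $(\K,X)$ is {\em admissible\/} if
\begin{conds}[resume=all]
\item\label{proper} $\omega\notin\I(X)$;
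\item\label{detected} every $K\in\K$ is detected by a member of $\I(X)$.
\end{conds}
An {\em extension\/} of $(\K,X)$ is an admissible pair $(\K',X')$ such that
$\K\subseteq\K'$, $X\subseteq X'$, and the restriction of each
$\chi\in X'\setminus X$ to each $K\in\K$ is continuous.
\end{definition}

An extension of an extension is an extension. The coordinatewise union of a
countable chain of extensions is admissible and extends every term of the
chain.

The points $(e^i_k)_{i<\kappa}$ will show that the $\kappa$-th power of the
example is not Fr\'echet. Property~\ref{proper} keeps $0$ in their closure,
and~\ref{detected} prevents any sequence of them from converging to~$0$.

\section{Supports and extensions}

The aim of this section is to add a subsequence of a given null sequence of
$n$-tuples, $n<\kappa$, to an admissible pair. We first note that finite groups
can be added freely.

\begin{lemma}\label{l.finite}
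If $I$ detects $K$ and $F\subseteq M$ is a finite subgroup, then the union of
$I$ and some finite set detects $K+F$.
\end{lemma}
\begin{proof}
The group $\{x\in K+F:I\cap\supp x=\varnothing\}$ meets $K$ only in $0$, so it
is finite. Add to $I$ one point from the support of each of its nonzero
elements.
\end{proof}

The next lemma is a form of Gaussian elimination. After thinning out, each term
of a null sequence requires at most one new coordinate.

\begin{lemma}\label{l.pivot}
Let $I$ detect a compact subgroup $K$ and let $(q_j)_{j\in J}$ be null in $M$.
There are an infinite $J_0\subseteq J$ and $k_j\in\omega$, $j\in J_0$, such that
for every infinite $A\subseteq J_0$ the set $I\cup\{k_j:j\in A\}$ detects
$K+\cl{\la{\{q_j:j\in A\}}}$.
\end{lemma}
\begin{proof}
Let $Z=\{x\in M:I\cap\supp x=\varnothing\}$. This is a compact subgroup and
$K\cap Z=\{0\}$. By~\ref{sums}, the elements to be detected have the form
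\[
x=c+\sum_{j\in a}q_j\neq0,\qquad c\in K,\quad a\subseteq A.
\]
If $J_0=\{j:q_j\in K\}$ is infinite then any choice of $k_j$ works.

Suppose $q_j\notin K+Z$ for infinitely many $j$. Using~\ref{separate} and
$q_j\to0$, choose $j_0<j_1<\cdots$ in $J$ and continuous characters $f_m$
vanishing on $K+Z$ such that $f_m(q_{j_m})=1$ and $f_m(q_{j_r})=0$ for $r>m$.
Put $J_0=\{j_m:m\in\omega\}$ and let $x$ be as above. If $a=\varnothing$ then
$x\in K$, so $x\notin Z$. If $\min a=j_m$ then $f_m(x)=1$, so again $x\notin Z$.
Thus $\supp x$ meets $I$, and any choice of $k_j$ works.

In the remaining case we may discard finitely many $j$ and write $q_j=c_j+y_j$
with $c_j\in K$ and $0\neq y_j\in Z$. By compactness, addition
$K\times Z\to K+Z$ is a homeomorphism, so $(c_j)$ and $(y_j)$ are null. Hence
$k_j=\min\supp y_j$ tends to infinity. Choose an infinite $J_0$ on which $k_j$
is strictly increasing. Any $x$ as above can be written as
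$c'+\sum_{j\in a}y_j$, where $c'\in K$ and the sum is in $Z$. If $c'\neq0$ then
$x\notin Z$. If $c'=0$ then $a\neq\varnothing$ and $k_{\min a}\in\supp x$.
\end{proof}

The new coordinates must now be put in the ideal without disturbing the given
sequence. As in the boolean Hahn--Banach lemma of~\cite{SS}, the required
character is built along an increasing chain of subgroups. This is the only
step of the extension argument that uses $n<\kappa$.

\begin{lemma}\label{l.hb}
Let $(\K,X)$ be admissible, let $n<\kappa$, let $(p_j)_{j\in J}$ be null in
$M^n$, and let $k_j\in\omega$ for $j\in J$. There are an infinite
$J'\subseteq J$ and a character $\chi$ such that $(\K,X\cup\{\chi\})$ is an
extension of $(\K,X)$, $\chi(p_j)=0$ for all $j\in J'$, and
$\{k_j:j\in J'\}\in\I(X\cup\{\chi\})$.
\end{lemma}
\begin{proof}
If $J'=\{j:k_j\in I\}$ is infinite for some $I\in\I(X)$, take $\chi=0$. So
assume that
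\begin{conds}[resume=all]
\item\label{escape} for every $I\in\I(X)$ we have $k_j\notin I$ for almost all
$j\in J$.
\end{conds}
In particular $k_j\to\infty$. Let $\K=\{K_m:m\in\omega\}$. We construct
continuous characters $f_m$ of $M$, subgroups $C_m\supseteq K_m$, and indices
$l_0<j_0<l_1<j_1<\cdots$ in $J$. Each $C_m$ will be the sum of a member of $\K$
and a finite group. Start with $f_0=0$ and $C_0=K_0$.

Suppose $f_m$ and $C_m$ are given. The kernel of $f_m$ is open, so there is
$l_m\in J$ above all the earlier indices such that $f_m$ vanishes on
$E_{k_{l_m}}$. Put $C=C_m+E_{k_{l_m}}$. By~\ref{detected} and
Lemma~\ref{l.finite}, some $I\in\I(X)$ detects $C$. Using~\ref{escape}, choose
$j_m>l_m$ so large that $k=k_{j_m}$ satisfies $k\notin I$ and $k\geq n$, and
$f_m$ vanishes on $E_k+\la{p_{j_m}}$.

Since $n<\kappa$ and $n\leq k$, we have $n+1\leq d(k)$. Since
$C\cap E_k=\{0\}$, the $n+1$ vectors $e^0_k,\ldots,e^n_k$ are independent
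modulo $C$. The dimension of $\la{p_{j_m}}$ is at most $n$, so
$e^i_k\notin C+\la{p_{j_m}}$ for some $i\leq n$. By~\ref{separate} there is a
continuous character $f$ that vanishes on $C+\la{p_{j_m}}$ and satisfies
$f(e^i_k)=1$. Put
\[
f_{m+1}=f_m+f,\qquad C_{m+1}=C+\la{p_{j_m}}+E_k+K_{m+1}.
\]
Then $f_{m+1}$ agrees with $f_m$ on $C_m$, vanishes on
$E_{k_{l_m}}+\la{p_{j_m}}$, and takes the value $1$ at $e^i_k$.

The restrictions $f_m|C_m$ define a character of $\bigcup_mC_m$. Extend it
algebraically to a character $\chi$ of $M$ and put $J'=\{j_m:m\in\omega\}$. Then
$\chi$ is continuous on every $K_m$, $\chi(p_j)=0$ for $j\in J'$, and
$\{k_j:j\in J'\}\subseteq\bigcup_{i\leq n}N(\chi,i)$.

Property~\ref{detected} persists when the ideal grows. The infinite set
$\{k_{l_m}:m\in\omega\}$ is disjoint from every $N(\chi,i)$, and by~\ref{escape}
it has finite intersection with each member of $\I(X)$. So it is not in
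$\I(X\cup\{\chi\})$, which proves~\ref{proper}.
\end{proof}

The three lemmas combine into the successor step of the construction.

\begin{lemma}\label{l.step}
Let $(\K,X)$ be admissible, let $n<\kappa$, and let $(p_j)_{j\in\omega}$ be null
in $M^n$. There are an infinite $J\subseteq\omega$ and an extension $(\K',X')$
of $(\K,X)$ such that
\begin{conds}[resume=all]
\item\label{newchars} for each $\chi\in X'\setminus X$ we have $\chi(p_j)=0$
for almost all $j\in J$;
\item\label{captured} some $L\in\K'$ contains $\la{p_j}$ for every $j\in J$.
\end{conds}
\end{lemma}
\begin{proof}
For $A\subseteq\omega$ and $r\leq n$ let $L_r(A)$ be the closure of
$\la{\{p^i_j:j\in A,\ i<r\}}$. We first prove the following by induction on
$r\leq n$.
\begin{conds}[resume=all]
\item\label{onegroup}
Let $(\K,Y)$ be admissible, let $K\in\K$, and let $A\subseteq\omega$ be infinite.
There are an extension $(\K,Y')$ of $(\K,Y)$ and an infinite $A'\subseteq A$
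such that a member of $\I(Y')$ detects $K+L_r(A')$, and $\chi(p_j)=0$ for all
$\chi\in Y'\setminus Y$ and $j\in A'$.
\end{conds}
For $r=0$ take $Y'=Y$ and $A'=A$. Suppose $Y'$ and $A'$ work for some $r<n$, and
let $I\in\I(Y')$ detect $K+L_r(A')$. Apply Lemma~\ref{l.pivot} to this group and
the sequence $(p^r_j)_{j\in A'}$ to get $J_0\subseteq A'$ and numbers $k_j$.
Then apply Lemma~\ref{l.hb} to $(\K,Y')$, the $n$-tuples $(p_j)_{j\in J_0}$,
and the $k_j$, to get an infinite $A''\subseteq J_0$ and a character $\chi$. The
set $I\cup\{k_j:j\in A''\}$ is in $\I(Y'\cup\{\chi\})$ and detects the group
\[
K+L_r(A')+\cl{\la{\{p^r_j:j\in A''\}}}\supseteq K+L_{r+1}(A'').
\]
So $Y'\cup\{\chi\}$ and $A''$ work for $r+1$.

Now let $\K=\{K_m:m\in\omega\}$, $Y_0=X$, and $A_0=\omega$. Obtain $Y_{m+1}$ and
$A_{m+1}$ by applying~\ref{onegroup} with $r=n$ to $Y_m$, $K_m$, and $A_m$.
Choose an infinite $J$ such that every $J\setminus A_m$ is finite, and put
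\[
X'=\bigcup_mY_m,\qquad L=L_n(J),\qquad \K'=\K\cup\{L\}\cup\{K+L:K\in\K\}.
\]
Then $(\K,X')$ is an extension of $(\K,X)$, the family $\K'$ is closed under
finite sums, and \ref{newchars} and~\ref{captured} hold. Each $K_m+L$ is
contained in the sum of $K_m+L_n(A_{m+1})$ and a finite group. By
Lemma~\ref{l.finite} it is detected by a member of $\I(X')$, and so is its
subgroup $L$. Thus $(\K',X')$ is admissible.
\end{proof}

\section{Fr\'echet powers}\label{s.frechet}

Assume CH. Let $T=\omega_1\times\omega$ and $T_\alpha=\alpha\times\omega$, and
let $\Sigma\subseteq2^T$ be as in Definition~\ref{d.twist}. A {\em task\/} is
either a null sequence in $M^n$ indexed by $\omega$ or a countable subset of
$M^n\times\Sigma^n$, for some $n<\kappa$. There are $\mathfrak c=\omega_1$
tasks. List them as $P_\alpha$, $\alpha<\omega_1$, with every task appearing
cofinally often.

We define a chain of extensions $(\K_\alpha,X_\alpha)$, $\alpha<\omega_1$, and
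characters $\chi_t$, $t\in T$. Start with $\K_0=\{\{0\}\}$ and
$X_0=\varnothing$, and take unions at limit stages.

Suppose $(\K_\alpha,X_\alpha)$ and $\chi_t$, $t\in T_\alpha$, have been defined.
Let $\tau_\alpha$ be the first countable (non Hausdorff) topology on
$M^n\times\Sigma^n$ generated by $\pi$ and $h_t$, $t\in T_\alpha$. Choose a null
sequence $(p_{\alpha,j})_{j\in\omega}$ as follows.
\begin{itemize}
\item If $P_\alpha$ is a null sequence, take that sequence.
\item If $P_\alpha\subseteq M^n\times\Sigma^n$ has $0$ in its
$\tau_\alpha$-closure, pick $g_{\alpha,j}\in P_\alpha$ converging to $0$ in
$\tau_\alpha$, and put $p_{\alpha,j}=\pi(g_{\alpha,j})$.
\item Otherwise let $p_{\alpha,j}=0\in M$.
\end{itemize}
Apply Lemma~\ref{l.step} to this sequence to get $J_\alpha$ and
$(\K_{\alpha+1},X_{\alpha+1})$. Let $\chi_{(\alpha,m)}$, $m\in\omega$, list the
set $(X_{\alpha+1}\setminus X_\alpha)\cup\{0\}$, with repetitions if needed.

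This completes the recursion. Let $G$ be the twisted $\Sigma$-product determined
by $\chi_t$, $t\in T$.

\begin{lemma}\label{l.small}
For every $n<\kappa$ the group $G^n$ is countably compact and Fr\'echet.
\end{lemma}
\begin{proof}
We first check that
\begin{conds}[resume=all]
\item\label{tail} if $t\in T\setminus T_\alpha$ then $\chi_t(p_{\alpha,j})=0$
for almost all $j\in J_\alpha$.
\end{conds}
Let $t=(\beta,m)$. For $\beta=\alpha$ this is~\ref{newchars}. If $\beta>\alpha$
then $\chi_t$ is continuous on every member of $\K_{\alpha+1}$.
By~\ref{captured} one of these members contains the coordinates of all the terms
of the null sequence $(p_{\alpha,j})_{j\in J_\alpha}$, and~\ref{tail} follows.

Every null sequence in $M^n$ is some $P_\alpha$. By~\ref{tail}, any free
ultrafilter containing $J_\alpha$ is as required in Lemma~\ref{l.cc}. So $G^n$
is countably compact and countably tight.

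It remains to find a null sequence in a countable set $P\subseteq G^n$ with
$0\in\cl P$. Choose $\alpha$ such that $P_\alpha=P$ and $s$ vanishes outside
$T_\alpha$ whenever $(p,s)\in P$. The topology $\tau_\alpha$ is coarser than
that of $G^n$, so the points $g_{\alpha,j}\in P$ were defined. Their images
under $\pi$ and under each $h_t$, $t\in T_\alpha$, converge to $0$. If
$t\notin T_\alpha$ then $h_t(g_{\alpha,j})=\chi_t(p_{\alpha,j})$, which is $0$
for almost all $j\in J_\alpha$ by~\ref{tail}. Hence
$(g_{\alpha,j})_{j\in J_\alpha}$ is null in $G^n$.
\end{proof}

Put $z_k=((e^i_k,0))_{i<\kappa}\in G^\kappa$. Since $e^0_k\neq0$, each $z_k$ is
nonzero.

\begin{lemma}\label{l.large}
The set $\{z_k:k\in\omega\}$ has $0$ in its closure but contains no null
sequence.
\end{lemma}
\begin{proof}
The ideal $\I=\bigcup_{\alpha<\omega_1}\I(X_\alpha)$ is generated by the finite
sets and the sets $N(\chi_t,i)=\{k:h_t(e^i_k,0)=1\}$. A basic neighborhood $U$
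of $0$ in $G^\kappa$ restricts $\pi$ and finitely many $h_t$ on finitely many
coordinates, so $\{k:z_k\notin U\}\in\I$. By~\ref{proper} we have
$\omega\notin\I$. Hence $U$ contains some $z_k$.

Suppose $(z_k)_{k\in A}$ is null for some infinite $A\subseteq\omega$. Then $A$
has finite intersection with every $N(\chi_t,i)$, and thus with every member of
$\I$. The null sequence $(e^0_k)_{k\in A}$ in $M$, reindexed by $\omega$, is
some $P_\alpha$. By~\ref{captured} there is $L\in\K_{\alpha+1}$ such that
$e^0_k\in L$ for infinitely many $k\in A$. By~\ref{detected} some $I\in\I$
detects $L$. This $I$ contains all those $k$, a contradiction.
\end{proof}

\begin{theorem}[CH]\label{t.frechet}
Let $2\leq\kappa\leq\omega$. There is a separable countably compact boolean
group $H$ such that $H^n$ is Fr\'echet for every $n<\kappa$ and $H^\kappa$ is
not Fr\'echet.
\end{theorem}
\begin{proof}
Let $H$ be the closed subgroup of $G$ generated by the points $(e^i_k,0)$, and
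apply Lemmas~\ref{l.small} and~\ref{l.large}.
\end{proof}

The product of a Fr\'echet $\alpha_3$ space and a countably compact Fr\'echet
space is Fr\'echet (see~\cite{Ar}). The case $\kappa=2$ therefore shows that
$\diamondsuit$ can be weakened to CH in Theorem~2 of~\cite{Shi3}.

\begin{corollary}[CH]
Some countably compact Fr\'echet boolean group fails to be $\alpha_3$.
\end{corollary}

\section{Tightness of powers}

A similar dimension count applies to problem~(C). The first example is again a
twisted $\Sigma$-product. Its characters are chosen one at a time so as to
preserve cluster points, in the manner of A.~Hajnal and I.~Juh\'asz~\cite{HJ}.

Assume CH, fix $n$, and now let $M=2^\omega$. We need a decomposition
$M=\bigoplus_{\alpha<\omega_1}B_\alpha$ into subspaces of dimension $n+1$ such
that every neighborhood of $0$ contains uncountably many $B_\alpha$. To get one,
well order $M$ in type $\omega_1$ and split $\omega_1$ into uncountable sets
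$W_m$, $m\in\omega$. Recursively, for $\alpha\in W_m$ choose a basis
$b^0_\alpha,\ldots,b^n_\alpha$ of $B_\alpha$ inside $\{x:x|m=0\}$, independent
over the countable group $\sum_{\beta<\alpha}B_\beta$. For $\alpha\in W_0$ let
$b^0_\alpha$ be the first element outside that group. This last requirement
ensures that the $B_\alpha$ span $M$.

\begin{lemma}\label{l.full}
Let $\xi<\omega_1$ and let $\mathcal S$ be a countable family of null sequences
in $M^n$. There is a character $\chi$ of $M$ such that
\begin{conds}[resume=all]
\item\label{column} $\chi|B_\alpha\neq0$ for all $\alpha<\xi$, and
$\chi|B_\alpha=0$ for all but countably many $\alpha$;
\item\label{often} for each $(p_j)_{j\in J}\in\mathcal S$ the set
$\{j\in J:\chi(p_j)=0\}$ is infinite.
\end{conds}
\end{lemma}
\begin{proof}
For a finite $F\subseteq\omega_1$ put $B_F=\sum_{\alpha\in F}B_\alpha$. Call a
character $\varphi$ of $B_F$ {\em full\/} if $\varphi|B_\alpha\neq0$ for all
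$\alpha\in F$. Such a $\varphi$ extends to a full character of
$B_{F\cup\{\alpha\}}$ for any $\alpha$.

Let $\varphi$ be full on $B_F$ and let $(p_j)_{j\in J}\in\mathcal S$. As $B_F$ is
finite, $\la{p_j}\cap B_F=\{0\}$ for almost all $j$. For any such $j$, take a
finite $F'\supseteq F$ with $\la{p_j}\subseteq B_{F'}$ and extend $\varphi$ to a
character $\psi$ of $B_{F'}$ with $\psi(p_j)=0$. Let $\rho_\alpha$ be the
projection onto $B_\alpha$. For each $\alpha\in F'\setminus F$ with
$\psi|B_\alpha=0$ choose a nonzero character $\psi_\alpha$ of $B_\alpha$ that
vanishes on $\rho_\alpha(\la{p_j})$. This is possible because that subspace has
dimension at most $n$. Then $\psi+\sum_\alpha\psi_\alpha\circ\rho_\alpha$ is
full, extends $\varphi$, and vanishes on $\la{p_j}$.

Using these two kinds of steps, build an increasing sequence of full characters
whose union is defined on every $B_\alpha$, $\alpha<\xi$, and vanishes at
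infinitely many terms of each member of $\mathcal S$. Extend the union by $0$ on
the remaining summands.
\end{proof}

\begin{theorem}[CH]\label{t.tight}
For every $n$ there is a boolean group $G$ such that $G^n$ is countably compact
and countably tight, while $G^{n+1}$ has uncountable tightness.
\end{theorem}
\begin{proof}
List the null sequences in $M^n$ as $(p_{\beta,j})_{j\in\omega}$,
$\beta<\omega_1$. By recursion on $\xi<\omega_1$ choose a character $\chi_\xi$
that satisfies~\ref{column}, and infinite sets $J_{\beta,\xi}\subseteq\omega$ for
$\beta\leq\xi$, such that $\chi_\xi(p_{\beta,j})=0$ for $j\in J_{\beta,\xi}$ and
$J_{\beta,\xi}\setminus J_{\beta,\eta}$ is finite whenever $\beta\leq\eta<\xi$.
To do this at stage $\xi$, restrict the $\beta$-th sequence to an infinite
pseudointersection of the sets $J_{\beta,\eta}$, $\beta\leq\eta<\xi$, for each
$\beta\leq\xi$, and apply Lemma~\ref{l.full}.

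Let $G$ be the twisted $\Sigma$-product determined by the $\chi_\xi$. For each
$\beta$ there is a free ultrafilter containing all $J_{\beta,\xi}$,
$\xi\geq\beta$. By Lemma~\ref{l.cc}, $G^n$ is countably compact and countably
tight.

Put $z_\alpha=((b^i_\alpha,0))_{i\leq n}\in G^{n+1}$. By the choice of the
$B_\alpha$ and the second half of~\ref{column}, every neighborhood of $0$
contains some $z_\alpha$. By the first half, $h_\xi(z_\alpha)\neq0$ for all
$\alpha<\xi$. So $0$ is not in the closure of any countable set of the points
$z_\alpha$.
\end{proof}

For larger tightness CH can be replaced by a strong coloring. Put
\[
\theta=(2^{\mathfrak c})^+,\qquad\mu=\theta^+,\qquad\lambda=\mu^+,\qquad
V=2^{n+1}.
\]
By Hausdorff's formula $\mu^\omega=\mu$. Let $D$ be a nonzero countable ordinal.
A {\em block sequence of type $D$\/} is a sequence of strictly increasing maps
$a_\nu:D\to\lambda$, $\nu<\lambda$, such that $a_\rho(l)<a_\nu(i)$ whenever
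$\rho<\nu$ and $l,i\in D$.

S.~Shelah~\cite{She2} proved in ZFC that
$\mathrm{Pr}_1(\theta^{++},\theta^{++},\theta^{++},\theta)$ holds for every
regular $\theta$. We use only the following consequence.
\begin{conds}[resume=all]
\item\label{shelah}
There is $d:[\lambda]^2\to\lambda$ such that for every block sequence $(a_\nu)$
of any type $D$ and every $\gamma<\lambda$, there are $\rho<\nu$ with
$d(a_\rho(l),a_\nu(i))=\gamma$ for all $l,i\in D$.
\end{conds}
The passage from constant to arbitrary patterns is also due to Shelah
(see~\cite{She1}, Chapter~III). We include the case that is needed.

\begin{lemma}\label{l.pattern}
There is $c:[\lambda]^2\to V\setminus\{0\}$ such that for every block sequence
$(a_\nu)$ of any type $D$ and every $w:D\times D\to V\setminus\{0\}$, there are
$\rho<\nu$ with $c(a_\rho(l),a_\nu(i))=w(l,i)$ for all $l,i\in D$.
\end{lemma}
\begin{proof}
Fix distinct $r_\alpha\in2^\mu$, $\alpha<\lambda$. There are only $\mu$ pairs
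$(S,f)$ where $S\subseteq\mu$ is countable and
$f:2^S\times2^S\to V\setminus\{0\}$. So we may take these pairs as the colors
in~\ref{shelah}. If $\alpha<\beta$ and $d(\alpha,\beta)=(S,f)$, put
$c(\alpha,\beta)=f(r_\alpha|S,r_\beta|S)$.

Given $(a_\nu)$ and $w$, choose a countable $S_\nu\subseteq\mu$ such that the
restrictions $r_{a_\nu(l)}|S_\nu$, $l\in D$, are distinct. After passing to a
subsequence of length $\lambda$, neither $S_\nu=S$ nor $r_{a_\nu(l)}|S=s_l$
depends on $\nu$. Choose $f$ with $f(s_l,s_i)=w(l,i)$ and apply~\ref{shelah} to
the color $(S,f)$.
\end{proof}

\begin{theorem}\label{t.zfc}
For every $n$ there is an $\omega$-bounded, hence countably compact, boolean
group $G$ with $t(G^n)<t(G^{n+1})$.
\end{theorem}
\begin{proof}
For $\xi<\lambda$ define $c_\xi\in V^\lambda$ by $c_\xi(\alpha)=c(\alpha,\xi)$ if
$\alpha<\xi$, and $c_\xi(\alpha)=0$ otherwise. For a countable
$C\subseteq\lambda$ and an arbitrary linear map $u$ on $V^C$ put
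\[
g_{C,u}(\xi)=u(c_\xi|C),\qquad\xi<\lambda.
\]
Let $G_C\subseteq2^\lambda$ consist of all $g_{C,u}$ with $u:V^C\to2$. The group
of all such $u$ is compact in the topology of pointwise convergence, so $G_C$ is
a compact group. Also $G_C\subseteq G_{C'}$ if $C\subseteq C'$. Hence
$G=\bigcup_CG_C$ is an $\omega$-bounded subgroup of $2^\lambda$. The elements of
$G^n\subseteq(2^n)^\lambda$ are the $g_{C,u}$ with $u:V^C\to2^n$.

The function $z_\alpha(\xi)=c_\xi(\alpha)$ belongs to $G^{n+1}$, and
$z_\alpha(\xi)\neq0$ exactly when $\alpha<\xi$. Thus $0$ is in the closure of
$\{z_\alpha:\alpha\in A\}$ exactly when $A$ is unbounded in $\lambda$. So
$t(G^{n+1})\geq\lambda$.

Suppose $t(G^n)>\mu$. Then $0$ is in the closure of some $A\subseteq G^n$ but not
in the closure of any subset of $A$ of size at most $\mu$. Recursively choose
finite $F_\nu\subseteq\lambda$ and $g_\nu\in A$ for $\nu<\lambda$ so that
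\begin{conds}[resume=all]
\item\label{left} $g_\nu|F_\nu=0$, and $g_\rho|F_\nu\neq0$ for all $\rho<\nu$.
\end{conds}
Write $g_\nu=g_{C_\nu,u_\nu}$ with $F_\nu\cup\{\nu\}\subseteq C_\nu$. Since
$\mu^\omega=\mu$, the $\Delta$-system lemma applies. After passing to a
subsequence of length $\lambda$, we may assume that the $C_\nu$ form a
$\Delta$-system with root $R$, and that the increasing enumerations $a_\nu$ of
the sets $C_\nu\setminus R$ form a block sequence of some type $D$.

Write
\[
u_\nu(\varphi)=v(\varphi|R)+v'(\varphi\circ a_\nu),\qquad\varphi\in V^{C_\nu},
\]
with linear $v:V^R\to2^n$ and $v':V^D\to2^n$. Put $F=F_\nu\cap R$ and
$D_0=a_\nu^{-1}(F_\nu)$. For $i\in D_0$ put $\eta_i=c_{a_\nu(i)}|R$ and
$\varphi_i=c_{a_\nu(i)}\circ a_\nu$. There are at most $2^{\mathfrak c}$
possibilities for $v$, $v'$, $F$, $D_0$, $\eta_i$, and $\varphi_i$, so we may
assume that none of them depends on $\nu$. By~\ref{left},
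$v(\eta_i)+v'(\varphi_i)=0$ for every $i\in D_0$.

Fix $i\in D_0$. For $b\in V$ let $\hat b\in V^D$ equal $b$ on
$\{l:\varphi_i(l)=0\}$ and $0$ elsewhere. The map $b\mapsto v'(\hat b)$ is linear
from $2^{n+1}$ to $2^n$, so it vanishes at some $b\neq0$. For this $b$ the
function $\psi_i=\varphi_i+\hat b$ has no zeros, and $v'(\psi_i)=v'(\varphi_i)$.

By Lemma~\ref{l.pattern} there are $\rho<\nu$ such that
$c(a_\rho(l),a_\nu(i))=\psi_i(l)$ for all $l\in D$ and $i\in D_0$. Then
\[
g_\rho(a_\nu(i))=v(\eta_i)+v'(\psi_i)=0\qquad\text{for } i\in D_0.
\]
Also $g_\rho|F=0$, because $F\subseteq F_\rho$. Thus $g_\rho|F_\nu=0$, contrary
to~\ref{left}. Hence $t(G^n)\leq\mu<\lambda$.
\end{proof}

\section{Independence}

We now show that Theorems~\ref{t.frechet} and~\ref{t.tight} cannot be proved in
ZFC. Three standard facts are used (see~\cite{AT}). A countably compact group is
a dense subgroup of a compact group. A compact group embeds in a product of
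compact metrizable groups. A countably tight compact group is metrizable.

\begin{lemma}\label{l.bounded}
A countable product of $\omega$-bounded, countably tight groups is Fr\'echet.
\end{lemma}
\begin{proof}
The finite subproducts are $\omega$-bounded, so they are countably tight by
Lemma~\ref{l.fibre} and induction. Let $x\in\cl A$ in the full product. For each
$m$ choose a countable $A_m\subseteq A$ whose projection to the first $m$ factors
has the projection of $x$ in its closure. Then $x$ is in the closure of the
countable set $\bigcup_mA_m$. This set lies in a product of compact subgroups of
the factors. These subgroups are metrizable, and so is their product.
\end{proof}

Recall that $\mathfrak p>\omega_1$ means that every family of $\omega_1$ subsets
of $\omega$ whose finite intersections are infinite has an infinite
pseudointersection. This follows from $\mathrm{MA}+\neg\mathrm{CH}$. The next
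proof begins with an observation that goes back to S.~Hechler~\cite{He}.

\begin{theorem}[$\mathfrak p>\omega_1$]\label{t.p}
Every countably compact, countably tight group is $\omega$-bounded. Hence every
countable product of such groups is Fr\'echet.
\end{theorem}
\begin{proof}
Observe that a separable countably compact subspace $Y$ of a space of weight at
most $\omega_1$ is closed. Indeed, let $Q\subseteq Y$ be countable and dense, and
let $y\in\cl Y\setminus Q$. A pseudointersection of the traces on $Q$ of the
basic neighborhoods of $y$ is a sequence converging to $y$. So $y\in Y$.

Let $H$ be the closure of a countable subgroup of the given group. Then $H$ is
separable, countably compact, and countably tight. It is dense in a compact group
$C$. If $C$ is metrizable then $H$ is compact, as required.

Suppose $C$ is not metrizable. Then no countable family of continuous
homomorphisms of $C$ into compact metrizable groups separates points. So we can
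choose $\omega_1$ such homomorphisms recursively, each nontrivial on the
intersection of the kernels of the earlier ones. Their diagonal $q$ maps $C$ onto
a compact group $C'$ of weight at most $\omega_1$. This group has a strictly
decreasing $\omega_1$-chain of closed subgroups, so it is not metrizable. By the
observation above, $q(H)=C'$.

Let $U$ be an open neighborhood of the identity in $H$ and let $W$ be its closure
in $H$. The set $W$ is separable and countably compact, so $q(W)$ is closed.
Finitely many translates of $U$ cover $H$, so $q(W)$ has nonempty interior.
Therefore $q(WW^{-1})$ is a neighborhood of the identity in $C'$. The sets
$WW^{-1}$ form a neighborhood base at the identity of $H$, so $q|H$ is an open
map onto $C'$. Open continuous maps preserve countable tightness. Hence $C'$ is
metrizable, a contradiction.

The second statement follows from Lemma~\ref{l.bounded}.
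\end{proof}

\begin{corollary}\label{c.ind}
Each of the following statements is independent of ZFC.
\begin{itemize}
\item[\rm(a)] The square of every countably compact Fr\'echet group is Fr\'echet.
\item[\rm(b)] If all finite powers of a topological group $G$ are Fr\'echet, then
so is $G^\omega$.
\item[\rm(c)] The square of every countably compact, countably tight group is
countably tight.
\end{itemize}
\end{corollary}
\begin{proof}
All three fail under CH by Theorems~\ref{t.frechet} and~\ref{t.tight}. By
Theorem~\ref{t.p}, (a) and~(c) hold if $\mathfrak p>\omega_1$. (The consistency
of~(a) was already known from~\cite{Shi2}.)

M.~Hru\v s\'ak and U.~A.~Ramos-Garc\'\i a~\cite{HRG} proved it consistent that
every countable Fr\'echet group is metrizable. Assume this, and let all finite
powers of $G$ be Fr\'echet. As in the proof of Lemma~\ref{l.bounded}, $G^\omega$
is countably tight. Each countable subset of $G^\omega$ lies in $H^\omega$ for
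some countable subgroup $H\subseteq G$, and $H^\omega$ is metrizable. So
$G^\omega$ is Fr\'echet and (b) holds.
\end{proof}

The constructions above leave the following questions open.

\begin{question}
Is a countably compact Fr\'echet group with a non Fr\'echet square consistent
with the failure of CH?
\end{question}

\begin{question}
Can the groups in Theorem~\ref{t.frechet} be made connected instead of boolean?
\end{question}

\end{document}
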